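\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Prob}{\mathbb{P}}

\title{First order definability of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logical depth $D(G)$ and the logical width $W(G)$ of a graph $G$ are the minimum quantifier depth and the minimum number of variables of a first order sentence that defines $G$ up to isomorphism. For constant $p$, Kim, Pikhurko, Spencer and Verbitsky located the depth of $G(n,p)$ in an interval of length $O(\log\log n)$. For $p=1/2$ and infinitely many $n$, they narrowed it down to five values.

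We prove that, for every constant $p\in(0,1)$ and all $n$, the depth and the width are concentrated on two explicit consecutive values, and on one value for almost all $n$. For $p=1/2$, this value is $\lfloor\log_2 n-2\log_2\log_2 n+\log_2\log_2 e\rfloor+2$. Thus, for almost all $n$, a single additional variable takes first order logic from the zero-one law to expressing every graph property with high probability.

Next, we find the width exactly for all $n$: with high probability it equals the trivial lower bound given by the extension property. We show that the same is not true for the depth.
\end{abstract}

\section{Introduction}

Identifying a graph by inspecting only a few of its vertices at a time is a common theme of graph reconstruction~\cite{DPZ,Muller}, isomorphism testing and finite model theory~\cite{Libkin,PV}. In the logical version of this problem, a graph is described by a first order sentence, built from vertex variables, the relations $=$ and $\sim$ (adjacency), Boolean connectives and quantifiers. A sentence {\it defines} $G$ if it is true on $G$ and false on every graph that is not isomorphic to $G$. The {\it logical depth} $D(G)$ is the minimum number of nested quantifiers in such a sentence. The {\it logical width} $W(G)$ is the minimum number of distinct variables in it, where a variable may be quantified many times. It is standard that $W(G)\leq D(G)\leq |V(G)|+1$.

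By the zero-one law~\cite{Fagin,GKLT}, no fixed number of variables is enough to define a typical graph. Kim, Pikhurko, Spencer and Verbitsky~\cite{KPSV} began the study of how this number grows for the binomial random graph $G_n\sim G(n,p)$. Their work leaves the following question.

\begin{question}\label{question}
Let $p\in(0,1)$ be a constant. Do $D(G_n)$ and $W(G_n)$ belong, with high probability\footnote{That is, with probability tending to 1 as $n\to\infty$; we abbreviate this to `whp'.}, to an interval of bounded length for all $n$? If so, what are their values?
\end{question}

In this paper, we answer Question~\ref{question}. Both parameters are invariant under taking complements, so we assume throughout that $p\leq 1/2$. Set
$$
q=1-p,\qquad b=\ln\frac1p,\qquad \Lambda=\frac{\ln^2 n}{b},\qquad \alpha=\alpha(n)=\log_{1/p}\frac{n}{\Lambda}.
$$
For $p=1/2$, we have $\alpha=\log_2 n-2\log_2\log_2 n+\log_2\log_2 e$. We will often use that, for $k=\alpha+O(1)$ and large $n$,
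\begin{equation}\label{eq:basic}
np^k=\Lambda p^{k-\alpha},\quad n^k=e^{(1+o(1))\Lambda},\quad {k\choose 2}=(1+o(1))\frac{\Lambda}{2b},\quad k^{O(k)}=e^{o(\Lambda)},\quad p^{-k}\leq n.
\end{equation}

\subsection{Quantifier depth}\label{intro:depth}

We start from the known lower bound. The {\it trace} of a vertex $z\notin X$ on a set $X$ is $N(z)\cap X$. Call $X$ {\it deficient} if some subset of $X$ is not the trace of any vertex outside $X$. A superset of a deficient set is deficient. Let $\ext(G)$ be the largest $k$ such that no set of at most $k$ vertices is deficient; this is the usual $k$-extension property.

Any two graphs with $\ext\geq k$ satisfy the same sentences with at most $k+1$ variables (see, e.g.,~\cite{Libkin}), and there are arbitrarily large graphs with $\ext\geq k$. Therefore,
\begin{equation}\label{eq:trivial}
W(G)\geq\ext(G)+2.
\end{equation}
For $k=\lfloor\alpha-\varepsilon\rfloor$, the union bound and~\eqref{eq:basic} give
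\begin{equation}\label{eq:ext}
\Prob(\ext(G_n)<k)\leq n^k2^k(1-p^k)^{n-k}\leq e^{(1-p^{-\varepsilon}+o(1))\Lambda}=o(1).
\end{equation}

This argument is from~\cite{KPSV}, where it is complemented by an upper bound on $D(G_n)$ that is larger by $O(\log\log n)$. The same paper shows that, for $p=1/2$ and a special infinite sequence of $n$, whp $D(G_n)$ takes one of five values; see also the survey~\cite{PV}. To our knowledge, no interval of bounded length was known for all $n$, for any $p$.

Benjamini and Zhukovskii~\cite{BZ} obtained bounded intervals for two easier tasks when $p=1/2$. They proved that the number of variables needed to distinguish two independent random graphs whp takes one of three values. They also proved that the number of variables needed for a sentence that is true with probability $1/2+o(1)$ takes one of four values. A defining sentence has to do more, since it must distinguish $G_n$ from {\it every} other graph. We show that the lower bound is nevertheless tight.

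\begin{theorem}\label{th:depth}
Let $p\in(0,1/2]$ and $\varepsilon>0$ be constants.
\begin{enumerate}
\item Whp $W(G_n)\geq\lfloor\alpha-\varepsilon\rfloor+2$.
\item Whp $D(G_n)\leq\lfloor\alpha+\varepsilon\rfloor+2$.
\end{enumerate}
\end{theorem}

The first part is already proven. The set of $n$ such that $\alpha(n)$ is within $\varepsilon$ of an integer has upper density $O(\varepsilon)$. So, letting $\varepsilon\to0$ slowly, we get that whp $D(G_n)=W(G_n)=\lfloor\alpha\rfloor+2$ along a set of $n$ of density 1. Theorem~\ref{th:depth} also reduces both intervals from~\cite{BZ} to two values, for every constant $p$.

\begin{corollary}\label{cor}
Let $p\in(0,1/2]$ and $\varepsilon>0$ be constants.
\begin{enumerate}
\item If $\varphi_n$ is a sentence with at most $\lfloor\alpha-\varepsilon\rfloor+1$ variables, then $\min\{\Prob(G_n\models\varphi_n),\Prob(G_n\not\models\varphi_n)\}\to0$. Moreover, whp two independent copies of $G_n$ agree on all such sentences.
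\item For any sequence $\mathcal{P}_n$ of graph properties, there are sentences $\varphi_n$ of depth at most $\lfloor\alpha+\varepsilon\rfloor+2$ such that whp $G_n\models\varphi_n$ if and only if $G_n\in\mathcal{P}_n$. Moreover, whp two independent copies of $G_n$ are distinguished by a sentence of this depth.
\end{enumerate}
\end{corollary}

Indeed, the first part follows from~\eqref{eq:ext}. For the second part, take the disjunction of the defining sentences of those $n$-vertex graphs in $\mathcal{P}_n$ that satisfy the bound on $D$. Every isomorphism class has probability at most $n!\,q^{{n\choose2}}=o(1)$. Hence two independent copies are whp non-isomorphic, and $\mathcal{P}_n$ can be chosen to have probability $1/2+o(1)$.

\paragraph{Proof strategy.} We borrow the main idea from the work of Demidovich, Panichkin and Zhukovskii~\cite{DPZ} on reconstructing a random graph from its small induced subgraphs. They take an extremal configuration, a longest induced path, and decorate it with colours or with three extra vertices so that it appears only once in the graph. This {\it anchor} is then used to name the other vertices. The use of uniquely appearing subgraphs goes back to M\"uller~\cite{Muller}.

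An induced path of that length has about twice as many vertices as we have variables. Our extremal configuration is instead a set without common neighbours, and we decorate it by prescribing the subgraph that it induces. Deficient sets were used for logical upper bounds before, and we claim no novelty for that; see~\cite{BZ,KPSV}. Two further ideas make the bound exact.

First, we cannot afford to spend variables on the anchor and then two more on the pair of vertices being examined. So we put the pair {\it inside} the anchor, and show that every pair has an anchor of its own.

Second, for some $n$ there are too many sets without common neighbours for the induced subgraph to tell them apart. We make anchors rarer by looking one step ahead in several directions: the same $k$-set is required to have $j$ different one-vertex extensions without common neighbours. These are checked one after another, so the depth does not grow. Together, the two ideas give the following lemma.

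\begin{lemma}\label{lm:pairs}
Let $\varepsilon>0$ and $k=\lfloor\alpha+\varepsilon\rfloor$. Whp, for every ordered pair $(u,v)$ of distinct vertices of $G_n$, there is a formula $\varphi_{uv}(x,y)$ of quantifier depth at most $k$ that holds in $G_n$ for $(x,y)=(u,v)$ and for no other pair.
\end{lemma}

We derive Theorem~\ref{th:depth} from Lemma~\ref{lm:pairs} in Section~\ref{sc:upper}, and prove the lemma in Section~\ref{sc:lemma}.

\subsection{Number of variables}

When $\alpha(n)$ is close to an integer, Theorem~\ref{th:depth} leaves two candidates. For the width, we can say which of them occurs: a single deficient set is already enough to define the whole graph. For the depth, it is not.

\begin{theorem}\label{th:width}
Let $p\in(0,1/2]$ be a constant.
\begin{enumerate}
\item Whp $W(G_n)=\ext(G_n)+2$.
\item If $p=1/2$, then, along some infinite sequence of $n$, whp $D(G_n)=W(G_n)+1$.
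\end{enumerate}
\end{theorem}

It follows that, for the width, two values cannot be replaced by one; see Remark~\ref{rmk:two}.

\paragraph{Proof strategy.} Near the threshold, deficient sets of the critical size are so rare that each of them is determined by the subgraph that it induces. Any one of them can thus serve as an anchor. Starting from it, we name the other vertices one at a time by their traces on the vertices that already have names, as in the sifting argument of~\cite{KPSV}. This reuses variables but increases the depth. For the second part, we flip an edge whose ends lie in no deficient set of the critical size, and show that this cannot be detected at the smaller depth. The details are in Section~\ref{sc:width}.

\section{Proof of Theorem~\ref{th:depth}}

\subsection{Upper bound}\label{sc:upper}

Let $G$ be a graph on $n\geq2$ vertices that has formulae $\varphi_{uv}$ as in Lemma~\ref{lm:pairs}. We show that $D(G)\leq k+2$.

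We may assume that $\varphi_{uv}(x,y)$ has the conjunct $x\sim y$ if $u,v$ are adjacent, and its negation otherwise. Let $\psi_{uv}$ be the conjunction of $\varphi_{uv}$ with the negations of all the other formulae $\varphi_{u'v'}$. In $G$, it still holds exactly at $(u,v)$. In {\it any} graph, a pair satisfies at most one of the formulae $\psi_{uv}$. Set
$$
\theta_u(x)=\forall y\,\Biggl[y=x\ \vee\ \biggl(\bigvee_{v\neq u}\psi_{uv}(x,y)\ \wedge\ \bigvee_{v\neq u}\psi_{vu}(y,x)\biggr)\Biggr],
$$
$$
\Phi=\bigl(\exists x\exists y\ x\neq y\bigr)\ \wedge\ \Bigl(\forall x\bigvee_{u}\theta_u(x)\Bigr)\ \wedge\ \bigwedge_u\exists x\,\theta_u(x).
$$
The sentence $\Phi$ has depth at most $k+2$ and is true on $G$.

Suppose that $H\models\Phi$. Every $x\in V(H)$ satisfies some $\theta_u$. This $u$ is unique, since $H$ has a vertex $y\neq x$ and $(x,y)$ satisfies at most one formula $\psi$. Write $f(x)=u$. The last conjunct of $\Phi$ says that $f:V(H)\to V(G)$ is onto.

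Now let $x\neq y$ be vertices of $H$. From $\theta_{f(x)}(x)$, we get $\psi_{f(x)v}(x,y)$ for some $v\neq f(x)$. From $\theta_{f(y)}(y)$, we get $\psi_{v'f(y)}(x,y)$ for some $v'$. These must be the same formula, so $v=f(y)$. Hence $f(x)\neq f(y)$, and $x\sim y$ if and only if $f(x)\sim f(y)$. So $f$ is an isomorphism, and $\Phi$ defines $G$.

\subsection{Proof of Lemma~\ref{lm:pairs}}\label{sc:lemma}

Decreasing $\varepsilon$ only strengthens the statement, so we assume that $p^{\varepsilon}\geq0.9$. The parameters $j,\kappa,\beta$ below depend on $n$ but stay in fixed compact sets, and all estimates are uniform in them.

\subsubsection{Choice of parameters}

Let $\delta_0=\min\{p/8,\,1-p^{\varepsilon}\}$. For $j\geq1$, set
$$
\kappa_j=\frac{np^k(1-q^j)}{\Lambda}.
$$
Thus $\kappa_j\Lambda$ is, asymptotically, the expected number of vertices adjacent to all of $k$ given vertices and to at least one of $j$ other given vertices.

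Let $j$ be the least positive integer with $\kappa_j\geq1/2+\delta_0$, and write $\kappa=\kappa_j$. Since $np^k\geq p^{\varepsilon}\Lambda\geq0.9\Lambda$, such a $j$ exists and is bounded by a constant. If $j=1$, then $\kappa=p^{k+1-\alpha}<p^{\varepsilon}\leq1-\delta_0$. If $j\geq2$, then $\kappa_j\leq(2-p)\kappa_{j-1}<(2-p)(1/2+\delta_0)\leq1-\delta_0$. In both cases,
\begin{equation}\label{eq:tau}
\tau:=1-\kappa\in[\delta_0,\,1/2-\delta_0].
\end{equation}

For $\beta\in[0,1]$, let
$$
g(\beta)=\frac{\beta\ln\frac1p+(1-\beta)\ln\frac1q}{2b},\qquad h(\beta)=\frac{\beta\ln\frac1\beta+(1-\beta)\ln\frac1{1-\beta}}{2b}.
$$
The function $g$ is linear, with $g(0)>0$ and $g(1)=1/2$. The function $h$ is concave, and $h(p)=g(p)$. Fix the constant $\delta=\frac14\min\{\delta_0,h(p),h(1-\delta_0)\}$, and note that $\delta<1/6$.

\begin{claim}\label{cl:beta}
There is $\beta\in[p,1-\delta_0]$ such that $\tau+2\delta\leq g(\beta)\leq\tau+h(\beta)-2\delta$.
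\end{claim}

\begin{proof}
If $\tau+2\delta\leq g(p)$, take $\beta=p$; the second inequality holds since $\tau\geq2\delta$. Otherwise, $g(p)<\tau+2\delta\leq1/2-\delta_0/2$ by~\eqref{eq:tau}, and we take $\beta\in(p,1)$ with $g(\beta)=\tau+2\delta$. Then $(1-\beta)/2\geq g(1)-g(\beta)\geq\delta_0/2$, so $\beta\leq1-\delta_0$. By concavity, $h(\beta)\geq4\delta$, which is the second inequality.
\end{proof}

Fix such a $\beta$, and set
$$
\lambda=e^{(\tau-g(\beta))\Lambda}\leq e^{-2\delta\Lambda}.
$$
Consider the graphs on $\{3,\ldots,k\}$ with exactly $\lfloor\beta{k-2\choose2}\rfloor$ edges. By~\eqref{eq:basic}, there are $e^{(h(\beta)+o(1))\Lambda}$ of them. Since $\beta$ is bounded away from 0 and 1, only an $o(1)$-fraction of them have an isolated vertex or a vertex adjacent to all the others. By Claim~\ref{cl:beta}, we can choose a family $\mathcal{F}$ of the remaining graphs with $|\mathcal{F}|=\lceil e^{\delta\Lambda}/\lambda\rceil$. Then
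\begin{equation}\label{eq:family}
|\mathcal{F}|\lambda=e^{(\delta+o(1))\Lambda},\qquad |\mathcal{F}|\lambda^2\leq e^{(-\delta+o(1))\Lambda}.
\end{equation}

\subsubsection{Anchors}

Let $T=(y_1,\ldots,y_k,x_1,\ldots,x_j)$ be a tuple of distinct vertices, and let $F\in\mathcal{F}$. We say that $T$ {\it has type $F$} if
\begin{itemize}
\item[T1] for $3\leq i<i'\leq k$, we have $y_i\sim y_{i'}$ if and only if $\{i,i'\}$ is an edge of $F$;
\item[T2] each of $y_3,\ldots,y_k,x_1,\ldots,x_j$ is adjacent to $y_2$ and is not adjacent to $y_1$;
\item[T3] for $1\leq i\leq j$, the only neighbour of $x_i$ among $y_3,\ldots,y_k$ is $y_{i+2}$.
\end{itemize}
Conditions T2 and T3 involve $O(k)$ pairs. So a given tuple has a given type with probability
$$
\omega=e^{-(g(\beta)+o(1))\Lambda},
$$
which is the same for all $F\in\mathcal{F}$.

A vertex {\it spoils} $T$ if it is adjacent to all of $y_1,\ldots,y_k$ and to at least one of $x_1,\ldots,x_j$. We call $T$ an {\it anchor} if it has a type in $\mathcal{F}$ and no vertex spoils it. The ordered pair $(y_1,y_2)$ is the {\it root} of $T$.

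The property ``$(y_1,y_2)$ is the root of an anchor of type $F$'' is expressed by
$$
\varphi_F(y_1,y_2)=\exists y_3\ldots\exists y_k\,\Biggl[\sigma_F\ \wedge\ \bigwedge_{i=1}^{j}\exists x\,\biggl(\sigma_i\ \wedge\ \neg\exists z\,\Bigl(z\sim x\wedge\bigwedge_{t=1}^k z\sim y_t\Bigr)\biggr)\Biggr].
$$
Here $\sigma_F$ is a quantifier-free formula saying that $y_1,\ldots,y_k$ are distinct and have the adjacencies required by T1 and T2. The quantifier-free formula $\sigma_i$ says that $x$ differs from $y_1,\ldots,y_k$ and has the trace on them required of $x_i$ by T2 and T3. These $j$ traces are different, so the $j$ witnesses are automatically distinct. The depth of $\varphi_F$ is $(k-2)+2=k$. Therefore, Lemma~\ref{lm:pairs} follows from the next two claims.

\begin{claim}\label{cl:exist}
Whp every ordered pair of distinct vertices is the root of an anchor.
\end{claim}

\begin{claim}\label{cl:unique}
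Whp any two anchors of the same type have the same root.
\end{claim}

We will use the following observation in both proofs. Let $\mathcal{A},\mathcal{A}'$ be events determined by the subgraphs induced on two sets with $i\leq k$ common vertices. They are independent conditionally on the subgraph induced on the common vertices, and every outcome of that subgraph has probability at least $p^{{i\choose2}}$. Hence, by~\eqref{eq:basic},
\begin{equation}\label{eq:overlap}
\Prob(\mathcal{A}\wedge\mathcal{A}')\leq p^{-{i\choose2}}\,\Prob(\mathcal{A})\Prob(\mathcal{A}')\leq n^{i/2}\,\Prob(\mathcal{A})\Prob(\mathcal{A}').
\end{equation}

\subsubsection{Every pair has an anchor: proof of Claim~\ref{cl:exist}}

Fix $(u,v)$ and expose all edges that meet $\{u,v\}$. Let $R=N(u)\cap N(v)$. By the Chernoff bound, with probability $1-o(n^{-2})$ we have $\bigl||R|-p^2n\bigr|\leq n^{2/3}$, and the set $N(v)\setminus(N(u)\cup\{u\})$ contains disjoint subsets $V_1,\ldots,V_7$ of size $n'=\lfloor pqn/14\rfloor$. We condition on any such outcome.

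Let $X_t$ be the number of anchors with root $(u,v)$ whose other $\ell=k-2+j$ vertices lie in $V_t$. For these tuples, T2 holds automatically, and only a vertex of $R$ can spoil them. So $X_t$ is determined by the edges inside $V_t$ and the edges between $V_t$ and $R$. Since $R$ is disjoint from $V_1,\ldots,V_7$, the variables $X_1,\ldots,X_7$ are independent. It thus suffices to show that $\Prob(X_1=0)\leq n^{-1/3}$: then $(u,v)$ fails with probability at most $n^{-7/3}+o(n^{-2})$, and the union bound applies.

Identify a tuple $T$ with its $\ell$ vertices in $V_1$. It is an anchor if and only if two independent events hold: the event $\mathcal{A}_T$ that $T$ has a type, and the event $\mathcal{B}_T$ that no vertex of $R$ spoils $T$. A vertex of $R$ spoils $T$ with probability $a=p^{k-2}(1-q^j)$, and $a|R|=(\kappa+o(1))\Lambda$. So $T$ is an anchor with probability
$$
\pi=|\mathcal{F}|\,e^{-(g(\beta)+o(1))\Lambda}\,(1-a)^{|R|}=e^{(\delta-1+o(1))\Lambda},
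$$
where we used~\eqref{eq:family} and $\tau+\kappa=1$.

For disjoint tuples, the events of being an anchor are independent. The fraction of pairs $(T,T')$ with at least $i$ common vertices is at most $(\ell^2/n')^i$. Suppose that $T,T'$ have exactly $i$ common vertices, where $1\leq i\leq k-\sqrt k$. A vertex of $R$ spoils both with probability $a^*\leq p^{2(k-2)-i}$, so $a^*|R|=O(\Lambda p^{\sqrt k})=o(1)$. Therefore,
$$
\frac{\Prob(\mathcal{B}_T\wedge\mathcal{B}_{T'})}{\Prob(\mathcal{B}_T)\Prob(\mathcal{B}_{T'})}=\left(\frac{1-2a+a^*}{(1-a)^2}\right)^{|R|}\leq\exp\left(\frac{a^*|R|}{(1-a)^2}\right)\leq2.
$$
By~\eqref{eq:overlap}, both tuples are then anchors with probability at most $2n^{i/2}\pi^2$. When $i>k-\sqrt k$, we bound this probability by $\pi$. Chebyshev's inequality gives
$$
\Prob(X_1=0)\leq\frac{\mathrm{Var}X_1}{(\mathbb{E}X_1)^2}\leq2\sum_{i\geq1}\left(\frac{\ell^2\sqrt n}{n'}\right)^i+\frac1\pi\left(\frac{\ell^2}{n'}\right)^{k-\sqrt k}=O\left(\frac{\ln^2n}{\sqrt n}\right)+e^{(-\delta+o(1))\Lambda}.
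$$
This is less than $n^{-1/3}$ for large $n$. \hfill$\Box$

\subsubsection{The type determines the root: proof of Claim~\ref{cl:unique}}

Let $T,T'$ be tuples, and let $Y,Y'$ be the sets of their first $k$ vertices. Suppose that $T$ has a type. By T2 and the choice of $\mathcal{F}$, in $G_n[Y]$ the vertex $y_1$ is the only one with at most one neighbour, and $y_2$ is the only one with at most one non-neighbour. If $j=1$, the same holds in the subgraph induced on all the vertices of $T$. So two anchors have the same root if $Y=Y'$, and also if $j=1$ and $T,T'$ have the same vertex set.

It remains to show that the expected number of all other pairs of anchors of the same type is $o(1)$. By~\eqref{eq:basic}, the number of pairs $(T,T')$ with exactly $i$ common vertices is at most
$$
n^{2(k+j)-i}(k+j)^{2i}=n^{-i}e^{(2+o(1))\Lambda}.
$$
A vertex outside $T\cup T'$ spoils $T$ with probability $a=p^k(1-q^j)=\kappa\Lambda/n$. Let $a^*$ be the probability that it spoils both tuples. Independently of the edges inside $T\cup T'$, the probability that no such vertex spoils either tuple is at most
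$$
\exp\bigl(-(1+o(1))(2a-a^*)n\bigr).
$$

First, let $i\leq k-\sqrt k$. Then $a^*\leq p^{2k-i}=o(a)$. By~\eqref{eq:overlap}, both tuples have a given type with probability at most $n^{i/2}\omega^2$. So the expected number of such pairs is at most
$$
\sum_i n^{-i}e^{(2+o(1))\Lambda}\cdot|\mathcal{F}|\,n^{i/2}\omega^2\cdot e^{-(2\kappa+o(1))\Lambda}=|\mathcal{F}|\lambda^2e^{o(\Lambda)},
$$
which is $o(1)$ by~\eqref{eq:family}.

Now let $i>k-\sqrt k$. There are at most $e^{(1+o(1))\Lambda}$ such pairs, and we claim that $a^*\leq2a/3$ for each of them. If $j\geq2$, then $Y\neq Y'$ gives $a^*\leq p^{k+1}$, while $a\geq p^k(1-q^2)=p^{k+1}(2-p)$. If $j=1$, then the two vertex sets differ, so $a^*\leq p^{k+2}=pa$. This proves the inequality. Both tuples have a given type with probability at most $\omega$, so the expected number of such pairs is at most
$$
e^{(1+o(1))\Lambda}\cdot|\mathcal{F}|\,\omega\cdot e^{-(4\kappa/3+o(1))\Lambda}=|\mathcal{F}|\lambda\,e^{(-\kappa/3+o(1))\Lambda}\leq e^{(\delta-1/6+o(1))\Lambda}=o(1).
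$$
Markov's inequality finishes the proof of Claim~\ref{cl:unique}, and thus of Lemma~\ref{lm:pairs}. \hfill$\Box$

\section{Proof of Theorem~\ref{th:width}}\label{sc:width}

Let $\gamma=g(0)=\frac{\ln(1/q)}{2b}\in(0,1/2]$. Fix $\varepsilon\in(0,1/2)$ so small that
\begin{equation}\label{eq:eps}
p^{\varepsilon}(1+p)>1\qquad\text{and}\qquad 2-2p^{\varepsilon}<\gamma.
\end{equation}
In Sections~\ref{sc:claims} and~\ref{sc:sentence}, we let $m=\lfloor\alpha+\varepsilon\rfloor$, so that $np^m\geq p^{\varepsilon}\Lambda$.

\subsection{Deficient sets and traces}\label{sc:claims}

\begin{claim}\label{cl:deficient}
Whp no two distinct deficient $m$-sets induce isomorphic subgraphs.
\end{claim}

\begin{proof}
Consider $m$-sets $X,X'$ with $i<m$ common vertices, together with subsets $A\subseteq X$ and $A'\subseteq X'$. There are at most $n^{-i}e^{(2+o(1))\Lambda}$ choices.

A vertex outside $X\cup X'$ has trace $A$ on $X$ with some probability $a\geq p^m$. It has trace $A'$ on $X'$ with some probability $a'\geq p^m$, and it has both traces with probability at most $aq^{m-i}$. So it has at least one of them with probability at least $p^m(2-q^{m-i})$. Hence no vertex outside $X\cup X'$ has either trace with probability at most
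$$
\exp\bigl(-(1+o(1))\,p^{\varepsilon}(2-q^{m-i})\Lambda\bigr).
$$
If $i>m-\sqrt m$, the expected number of such configurations is at most $e^{(1-p^{\varepsilon}(1+p)+o(1))\Lambda}$, which is $o(1)$ by~\eqref{eq:eps}.

If $i\leq m-\sqrt m$, we also use the isomorphism. Independently of the above event, $G_n[X]\cong G_n[X']$ with probability at most $m!\,q^{{m\choose2}-{i\choose2}}$. We have $n^{-i}\leq p^{mi}\leq q^{{i\choose2}}$ and $q^{{m\choose2}}=e^{-(\gamma+o(1))\Lambda}$. So the expected number of configurations is at most $e^{(2-2p^{\varepsilon}-\gamma+o(1))\Lambda}$, which is again $o(1)$ by~\eqref{eq:eps}.
\end{proof}

A vertex {\it separates} two other vertices if it is adjacent to exactly one of them.

\begin{claim}\label{cl:sift}
Whp both of the following hold.
\begin{itemize}
\item[(i)] Any two vertices are separated by at least $pqn$ vertices.
\item[(ii)] For every set $S$ with $3m/2\leq|S|<n$, some vertex outside $S$ has a trace on $S$ that no other vertex outside $S$ has.
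\end{itemize}
\end{claim}

\begin{proof}
Part (i) follows from the Chernoff bound, and it implies (ii) for $|S|>n-pqn$.

For the other sizes, we use the following estimate. Let $C$ and $S'$ be disjoint sets with $|C|=t$. If no vertex of $C$ has a trace on $S'$ that is unique within $C$, then, in a fixed order of $C$, at least $t/2$ vertices repeat the trace of an earlier vertex. When $tq^{|S'|}\leq1$, this has probability at most
\begin{equation}\label{eq:repeat}
2^t\bigl(tq^{|S'|}\bigr)^{t/2}.
\end{equation}
Note also that $q^{m/2}=n^{-\gamma+o(1)}$.

Let $2m/\gamma\leq|S|\leq n-pqn$. Then $q^{|S|}\leq n^{-2}$. Apply~\eqref{eq:repeat} with $S'=S$ and $C$ the complement of $S$. The resulting bound $2^nn^{-pqn/2}$ allows a union bound over all $2^n$ sets.

Finally, let $3m/2\leq|S|<2m/\gamma$. Fix $S_1\subset S$ of size $\lfloor(1-\gamma/4)m\rfloor$, and let $C$ be the set of common neighbours of $S_1$ outside $S$. Since $\mathbb{E}|C|=n^{\gamma/4+o(1)}$, the Chernoff bound gives $n^{\gamma/5}\leq|C|\leq n^{\gamma/2}$ with probability at least $1-\exp(-n^{\gamma/5})$. Given such a $C$, apply~\eqref{eq:repeat} with $S'=S\setminus S_1$, which has at least $m/2$ vertices. The bound is at most $2^{-|C|}$. A vertex whose trace on $S'$ is unique within $C$ is as required in (ii). There are only $e^{O(\Lambda)}$ sets $S$ of these sizes, so the union bound applies.
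\end{proof}

\subsection{The defining sentence}\label{sc:sentence}

We now prove the first part of Theorem~\ref{th:width}. By~\eqref{eq:trivial},~\eqref{eq:ext} and Theorem~\ref{th:depth}, whp
$$
m-1\leq\ext(G_n)\leq W(G_n)-2\leq m.
$$
If $\ext(G_n)=m$, we are done. So let $G$ be a graph on $n$ vertices that satisfies the conclusions of Claims~\ref{cl:deficient} and~\ref{cl:sift} and has a deficient $m$-set $X$. It remains to define $G$ with $m+1$ variables.

Let $\xi(y)$ say that $y$ belongs to a deficient $m$-set inducing a copy of $G[X]$. This formula needs $m$ variables for the set, including $y$, and one more to express deficiency. By Claim~\ref{cl:deficient}, it holds in $G$ exactly on $X$. Its only free variable is $y$, so it can be used inside any formula with the same $m+1$ variables, which it simply quantifies again.

Let $r=\lceil m/2\rceil$. There is an $r$-set $Z$, disjoint from $X$, on which all vertices of $X$ have different traces. Indeed, by Claim~\ref{cl:sift}(i), $r$ independent uniform vertices from outside $X$ fail to separate some pair in $X$ with probability at most $m^2(1-pq/2)^r<1$, and repeated vertices can be replaced arbitrarily. Reserve variables $z_1,\ldots,z_r$ for the vertices of $Z$, and two more variables $y,y'$. This is possible since $r+2\leq m+1$.

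For every vertex $u$ of $G$, we build a formula $\rho_u(y)$ with free variables among $y,z_1,\ldots,z_r$. When $z_1,\ldots,z_r$ are assigned to $Z$, it will hold in $G$ exactly for $y=u$.
\begin{itemize}
\item If $u$ is the $i$th vertex of $Z$, then $\rho_u(y)$ is $y=z_i$.
\item If $u\in X$, then $\rho_u(y)$ says that $\xi(y)$ holds and that $y$ has the same trace on $z_1,\ldots,z_r$ as $u$.
\item Suppose that the formulae are built for all vertices of a set $S$ with $X\cup Z\subseteq S\neq V(G)$. Take $u\notin S$ as in Claim~\ref{cl:sift}(ii), and set
$$
\rho_u(y)=\bigwedge_{v\in S}\exists y'\,\bigl(\rho_v(y')\wedge\eta_{uv}(y,y')\bigr).
$$
Here $\rho_v(y')$ is obtained from $\rho_v(y)$ by swapping the names $y$ and $y'$ throughout. The quantifier-free formula $\eta_{uv}(y,y')$ says that the relations $=$ and $\sim$ hold for $(y,y')$ exactly as they do for $(u,v)$.
\end{itemize}
Consider the sentence
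$$
\exists z_1\ldots\exists z_r\,\Biggl[\bigwedge_u\exists y\,\rho_u(y)\ \wedge\ \forall y\bigvee_u\rho_u(y)\ \wedge\ \bigwedge_{u,v}\forall y\forall y'\,\bigl(\rho_u(y)\wedge\rho_v(y')\to\eta_{uv}(y,y')\bigr)\Biggr],
$$
where the last conjunction includes $u=v$. It has $m+1$ variables and is true on $G$. If it is true on $H$, fix witnesses $z_1,\ldots,z_r$. The relation $\{(u,y):H\models\rho_u(y)\}$ covers both vertex sets and preserves equality and adjacency in both directions. So it is an isomorphism. This proves the first part of the theorem.

\begin{remark}\label{rmk:two}
For a large integer $m$, let $P_n$ be the probability that $G_n$ has a deficient $m$-set. By~\eqref{eq:trivial},~\eqref{eq:ext} and Theorem~\ref{th:depth}, $P_n$ goes from $1-o(1)$ to $o(1)$ as $\alpha(n)$ goes from $m-1/4$ to $m+1/4$. A new vertex supplies a given missing trace with probability at most $q^m$, so $P_{n+1}\geq(1-q^m)P_n$. Hence $P_n=1/2+o(1)$ for some $n$ in this range. For these $n$, the width takes each of the values $m+1$ and $m+2$ with probability $1/2+o(1)$.
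\end{remark}

\subsection{Depth may exceed width}

Let $p=1/2$, and let $m$ be a large integer. Let $Q$ be the number of pairs $(X,A)$ such that $|X|=m$, $A\subseteq X$, and no vertex outside $X$ has trace $A$. Then
$$
\mathbb{E}Q={n\choose m}2^m(1-2^{-m})^{n-m}.
$$
For $\alpha(n)=m+O(1)$, this equals $\exp((1-2^{\alpha-m}+o(1))\Lambda)$, and it changes by a factor of $1+o(1)$ when $n$ increases by 1. So we can choose $n=n(m)$ with $\mathbb{E}Q=(1+o(1))\sqrt n$. Then $\alpha(n)=m+o(1)$ and $n2^{-m}=(1+o(1))\Lambda$.

Let us check that whp $Q>0$. Take two different pairs $(X,A),(X',A')$, and let $a=2^{-m}$. Let $a^*$ be the probability that a vertex outside $X\cup X'$ has both traces. The probability that both pairs are counted by $Q$, divided by the product of the individual probabilities, is at most
$$
\frac{(1-2a+a^*)^{n-2m}}{(1-a)^{2(n-m)}}\leq(1+o(1))\exp\bigl((1+o(1))na^*\bigr).
$$
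If $X=X'$, then $a^*=0$. If $|X\cap X'|=i<m$, then $na^*\leq(1+o(1))2^{i-m}\Lambda$. So the ratio is at most $1+o(1)$ unless $m-\sqrt m<i<m$. The pairs with such $i$ form a fraction at most $e^{-(1+o(1))\Lambda}$ of all pairs, and for them the ratio is at most $e^{(1/2+o(1))\Lambda}$. Therefore, $\mathbb{E}Q^2\leq\mathbb{E}Q+(1+o(1))(\mathbb{E}Q)^2$, and whp $Q>0$. By~\eqref{eq:ext}, whp $\ext(G_n)=m-1$, and so $W(G_n)=m+1$ by the first part of the theorem.

Let $H_n$ be obtained from $G_n$ by flipping the adjacency of the vertices 1 and 2. It has the same distribution as $G_n$, and it is not isomorphic to $G_n$, as the numbers of edges differ. A given vertex lies in a deficient $m$-set with probability at most $\frac mn\mathbb{E}Q=o(1)$. So whp, in both graphs, neither 1 nor 2 lies in a deficient set of size at most $m$.

We show that Duplicator then wins the $(m+1)$-round Ehrenfeucht--Fra\"iss\'e game on $G_n$ and $H_n$. She copies Spoiler's moves up to and including the first time he chooses 1 or 2. Up to that moment, the identity map is a partial isomorphism. Before each later move, the chosen vertices in each graph form a set of size at most $m$ that contains 1 or 2. This set is not deficient, so she can answer any move.

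By Ehrenfeucht's theorem (see~\cite{Libkin}), the two graphs satisfy the same sentences of depth $m+1$. Hence whp $D(G_n)\geq m+2$. Theorem~\ref{th:depth} gives equality, which completes the proof.

\section{Discussions}

Theorem~\ref{th:width} determines the width for all $n$, but we do not know exactly where the depth passes from one value to the next. Our upper bound uses that every pair of vertices lies in a deficient set of the critical size. The lower bound in the last section uses two vertices that lie in no such set. It would be interesting to find a simple graph parameter that whp equals $D(G_n)$ for all $n$.

Our proofs need $p$ to be a constant. When $p\to0$, the number $j$ of extensions in an anchor may have to grow like $1/p$, and the induced subgraphs give less room for tuning. We do not know how fast $p$ may decrease while $W(G_n)=\ext(G_n)+2$ still holds whp.

The same questions can be asked for random $s$-uniform hypergraphs with $s\geq3$. There, one more vertex changes the probability of a trace by an unbounded factor, so our choice of $j$ does not apply directly.

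\begin{thebibliography}{9}

\bibitem{BZ} I. Benjamini, M. Zhukovskii, {\it A very sharp threshold for first order logic distinguishability of random graphs}, arXiv:2207.11593.

\bibitem{DPZ} Yu. Demidovich, Ya. Panichkin, M. Zhukovskii, {\it Reconstruction of graph colourings}, arXiv:2308.01671.

\bibitem{Fagin} R. Fagin, {\it Probabilities on finite models}, Journal of Symbolic Logic 41 (1976), 50--58.

\bibitem{GKLT} Yu. V. Glebskii, D. I. Kogan, M. I. Liogon'kii, V. A. Talanov, {\it Range and degree of realizability of formulas in the restricted predicate calculus}, Cybernetics 5 (1969), 142--154.

\bibitem{KPSV} J. H. Kim, O. Pikhurko, J. H. Spencer, O. Verbitsky, {\it How complex are random graphs in first order logic?}, Random Structures \& Algorithms 26 (2005), 119--145.

\bibitem{Libkin} L. Libkin, {\it Elements of Finite Model Theory}, Springer, 2004.

\bibitem{Muller} V. M\"uller, {\it Probabilistic reconstruction from subgraphs}, Commentationes Mathematicae Universitatis Carolinae 17 (1976), 709--719.

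\bibitem{PV} O. Pikhurko, O. Verbitsky, {\it Logical complexity of graphs: a survey}, in Model Theoretic Methods in Finite Combinatorics, Contemporary Mathematics 558, AMS, 2011, 129--179.

\end{thebibliography}

\end{document}
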